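# Singular lagrangians for a massive vector field: the generic theory beyond generalised Proca and Proca-Nuevo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorentz-invariant first-order lagrangians for a massive vector field with a singular hessian are studied in four dimensions. Every analytic one is shown to be an envelope of null lagrangians and to possess a secondary constraint. An explicit family is constructed, depending on an arbitrary function of the field and its field strength. It contains both the generalised Proca and the extended Proca-Nuevo theories, some special couplings being reached as limits. Conversely, every parity-invariant theory with generic couplings is given by the same formula.

MSC 2020: 70S05, 70H45, 53D10

## 1 Introduction

A vector field in Minkowski space has four components, whereas a massive particle of spin one has three polarisations. In Proca's theory the fourth component is eliminated because the lagrangian is singular: its hessian with respect to the velocities has a null vector, and this gives rise to a pair of constraints. A derivative self-interaction usually destroys this property and lets a ghost propagate. So one would like to know all the interactions that preserve it.

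Two answers have been much studied. In the *generalised Proca* theories [1, 2, 3, 4] the null vector is that of the free theory, and an arbitrary function of the field strength is allowed. It was pointed out in [5] that the hessian may also be singular through cancellations between all the orders of the lagrangian. This happens in the *Proca-Nuevo* theories [6], which are modelled on massive gravity. Their null vector depends on the field, and they contain no arbitrary function of the field strength.

The sum of a theory of each kind is in general not singular. De Rham, Garcia-Saenz, Heisenberg and Pozsgay [7], in their discussion of the most general theory of a massive vector field, asked whether some larger theory contains both classes, possibly as limits. Their *extended Proca-Nuevo* theory contains the second class, but only part of the first one. Its secondary constraint was derived in [8] in two dimensions, and for the minimal model in any dimension.

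Here we answer the question of [7] affirmatively, with the lagrangian (4.4) below, and we prove a converse: for generic couplings there is no other theory. No ansatz is made on the interactions or on the null vector. The genericity hypothesis consists of explicit algebraic inequalities on the couplings. The theories that violate it are covered by our structure theorem and have a secondary constraint, but we do not classify them.

As for the tools, we regard a null lagrangian as a 4-form on an eight-dimensional space, and we use elementary symplectic and contact geometry. Our auxiliary variables generalise the auxiliary Lorentz matrix of massive gravity [9, 10]. Arbitrary functions in potentials with a singular hessian were found, for Lorentz-violating massive gravity, in [11].

Section 2 fixes the notation. Section 3 proves the structure theorem and obtains the secondary constraint. The new family is built in section 4, and the known theories are located in it in section 5. Section 6 proves the converse, and section 7 collects some final remarks.

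## 2 Some facts about null lagrangians

### Admissible lagrangians

We write $X_{a\mu}=\partial_\mu A_a$, and denote by $D$ differentiation with respect to the matrix $X$. For a lagrangian $L(A,X)$ and covectors $\xi,u,w$ we put
$$Q(\xi)(u,w)=D^2L(u\xi^T,w\xi^T).$$
Thus $Q(dt)$ is the hessian with respect to the velocities. We call $L$ *admissible* if:

1. it is real analytic near $A=0$, $X=0$, and invariant under $O(1,3)$;
2. its quadratic part is $-\frac14F_{\mu\nu}F^{\mu\nu}-\frac12m^2A^2$, with $m\ne0$, up to a total derivative;
3. $\det Q(dt)$ vanishes identically.

By Lorentz invariance $\det Q(\xi)=0$ for all $\xi$. At the origin $Q$ equals
$$Q_0(\xi)u=(\xi\cdot u)\,\xi-\xi^2u ,$$
so near the origin $Q(\xi)$ has rank 3 for generic $\xi$.

All our statements are local. We complexify and use a basis in which the metric is the identity, except in proposition 2, where the real light cone matters. The argument $A$ is a parameter and will often be omitted.

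### Forms and minors

Let $V=\mathbf C^8$, with dual basis $x^a,y^a$ ($a=1,\dots,4$), and let $\Lambda^k=\Lambda^kV^*$. Wedges between basis covectors are omitted, and $\langle x\rangle=x^1x^2x^3x^4$. We denote by $\alpha[X]$ the pull-back of a form $\alpha$ to the plane $y=Xx$. For $N\in\Lambda^4$ we identify $N[X]$ with its coefficient of $\langle x\rangle$. These functions are the linear combinations of minors of $X$, that is, the *null lagrangians*.

Every $\alpha[X+u\xi^T]$ is affine in $u$ for fixed $\xi$, and affine in $\xi$ for fixed $u$. In particular, null lagrangians do not contribute to $Q$.

For a 2-form $\omega$, the skew matrix of $\omega[X]$ is
$$\omega[X]=B+K_0X-(K_0X)^T+X^T\Gamma X, \tag{2.1}$$
where $B,\Gamma$ are skew. Its differential is
$$K\,dX-(K\,dX)^T,\qquad K=K_0+X^T\Gamma. \tag{2.2}$$
If $\omega[X]=0$, then $\omega$ is symplectic iff $K$ is invertible.

For symplectic $\omega$, multiplication by $\omega$ is injective on $\Lambda^2$, and
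$$\Lambda^2=\Lambda^2_0\oplus\mathbf C\omega,\qquad \Lambda^4=\Lambda^4_0\oplus\omega\wedge\Lambda^2 .$$
The primitive summands $\Lambda^k_0$ are irreducible under the symplectic group. Therefore *a 2-form or a 4-form that vanishes on an open set of lagrangian planes is divisible by $\omega$*.

### Frames

A *frame* is another basis of $V^*$. Its pull-back is given by two matrices $U,Y$, affine in $X$. In the new frame the plane has matrix $YU^{-1}$, and the lagrangian $L'$ is defined by $L(X)=\det U\;L'(YU^{-1})$.

The kernel of $Q$ does not depend on the frame. Indeed, the planes $X+u\xi^T$, for varying $u$, are those containing a fixed 3-plane $E'$. On them the lagrangian defines a function on $V/E'$, homogeneous of degree one, and $Q(\xi)$ is its hessian in an affine chart.

## 3 Envelopes of null lagrangians

### Enveloping families

An *enveloping family* is an analytic map $\ell\mapsto(\omega(\ell),N(\ell))\in\Lambda^2\times\Lambda^4$, defined near $0\in\mathbf C^6$, with these properties: $\omega$ is symplectic, $\omega(0)[0]=0$, the six forms $\partial_k\omega(0)[0]$ are independent, and
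$$\partial_kN=\omega\wedge\beta_k \tag{3.1}$$
for some 2-forms $\beta_k$. The equation $\omega(\ell)[X]=0$ then determines a function $\ell(X)$, whose level sets we call *leaves*. The *envelope* of the family is $L(X)=N(\ell(X))[X]$.

**Proposition 1.** *The envelope satisfies $Q(\xi)K^{-1}\xi=0$, where $K$ is given by (2.2). Moreover, differentiating $N$ at fixed $\ell$,*
$$DL=DN,\qquad D^2L=D^2N-\sum_{k,l}(\partial_k\omega\wedge\beta_l)[X]\,d\ell^kd\ell^l. \tag{3.2}$$

*Proof.* By (3.1), $\ell(X)$ is a critical point of $\ell\mapsto N(\ell)[X]$, with hessian $(\partial_k\omega\wedge\beta_l)[X]$. This gives (3.2).

Put $v=K^{-1}\xi$. Along the line $X+s\,v\xi^T$ the form $\omega(\ell)[X]$ is affine in $s$, and its derivative is zero. So the line lies in a leaf. The momentum $u\mapsto DN(u\xi^T)$ is constant along it, and hence $Q(\xi)v=0$. ∎

### The null vector

In principle the null vector of $Q(\xi)$ could be of higher degree in $\xi$. The lorentzian signature prevents this.

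**Proposition 2.** *If $L$ is admissible, there is an analytic matrix $W(A,X)$, with $W(0,0)=1$, such that $Q(\xi)W\xi=0$ for all $\xi$.*

*Proof.* The map $W\mapsto Q_0(\xi)W\xi$, with values in the cubic vector polynomials, is injective on traceless matrices. Let $\pi$ be a linear projection onto its image. For any real symmetric matrix $Q$ of quadratic forms close to $Q_0$, there is a unique $W$ of trace 4 such that $J(\xi)=Q(\xi)W\xi$ satisfies $\pi J=0$. It depends analytically on $Q$. We claim that $J=0$ if $\det Q(\xi)\equiv0$ and $Q$ is close enough to $Q_0$.

Otherwise there is a sequence $Q_n\to Q_0$ of singular matrices with $\delta_n=\|J_n\|\ne0$, $\delta_n\to0$ and $J_n/\delta_n\to J\ne0$. Notice that $\pi J=0$. For non-null $\xi$ and large $n$, the form $Q_n(\xi)$ is nondegenerate on $\xi^\perp$. Its Schur complement along $W_n\xi$ vanishes, that is,
$$h_n(\xi):=J_n\cdot W_n\xi=\big(Q_n(\xi)|_{\xi^\perp}\big)^{-1}(J_n,J_n).$$
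The quartics $h_n/\delta_n^2$ thus converge pointwise off the light cone, and hence to a quartic $h$. It follows that $J\cdot\xi=\lim h_n/\delta_n=0$, and then that $J^2=-\xi^2h$.

On the light cone $J$ is therefore null and orthogonal to $\xi$, so it is parallel to $\xi$. Hence $J\wedge\xi=\xi^2B$ for a polynomial 2-form $B$. Since $B\wedge\xi=0$, exactness of the Koszul complex gives $B=\xi\wedge W'\xi$ for some matrix $W'$. So $J=-\xi^2W'\xi+\rho(\xi)\xi$, and $J\cdot\xi=0$ yields $J=Q_0(\xi)W'\xi$. This contradicts $\pi J=0$, $J\neq0$. ∎

### The structure theorem

**Theorem 1.** *An admissible lagrangian is the envelope of an enveloping family, depending analytically on $A$. On each leaf, $\omega$ is unique up to a factor and $N$ is unique up to a multiple of $\omega\wedge\omega$.*

*Proof.* Put $K=W^{-1}$, and let $\mathcal D$ be the rank 10 distribution on which $K\,dX$ is symmetric. It is spanned by the matrices $W\xi\xi^T$, so it is determined by $L$.

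*The derivative of $K$.* At a given point, a translation and a left multiplication of $X$ allow us to assume $W=1$. Let $C=D^3L$ and $W'=DW$ there. Differentiating $Q(\xi)W\xi=0$ in a direction $H$ gives
$$C(H,\xi\xi^T,u\xi^T)+Q(\xi)(W'(H)\xi,u)=0. \tag{3.3}$$
For $u=\xi$ this reads $C(H,\xi\xi^T,\xi\xi^T)=0$. Its derivative in $\xi$ is $C(H,\xi\xi^T,\xi\odot\zeta)=0$, where $\xi\odot\zeta=\xi\zeta^T+\zeta\xi^T$.

Take $H=u\xi^T$ in the last equation and $H=\xi\odot\zeta$ in (3.3). We obtain $Q(\xi)W'(\xi\odot\zeta)\xi=0$. Hence $W'(\xi\odot\zeta)\xi=r(\xi,\zeta)\xi$ with $r$ bilinear. Setting $\zeta=\xi$ and differentiating in $\xi$, we find
$$2W'(\xi\xi^T)\zeta=r(\xi,\xi)\zeta+\big(r(\zeta,\xi)-r(\xi,\zeta)\big)\xi .$$
In the original variables this says that
$$dK=\theta K+dX^T\Gamma\quad\text{on }\mathcal D, \tag{3.4}$$
for a 1-form $\theta$ and a skew matrix $\Gamma$. Both are unique, and hence analytic.

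*The leaves.* The matrix of 2-forms $dX^T\wedge\Gamma\,dX$ is symmetric. So, by (3.4), the exterior derivative of $K\,dX-(K\,dX)^T$ vanishes on $\mathcal D$, and $\mathcal D$ is integrable. On a leaf, the independent entries of the symmetric matrix $\sigma=K\,dX$ form a coframe. The exterior derivative of (3.4), multiplied on the right by $W$, is
$$d\theta\cdot1+\sigma\wedge\Theta=0,\qquad \Theta=W^T(\theta\Gamma-d\Gamma)W.$$
Since $\Theta$ is skew, the trace gives $d\theta=0$. By Cartan's lemma, each entry of $\Theta$ then lies in the span of the entries of each row of $\sigma$. These four spans have zero intersection, so $\Theta=0$.

We may therefore rescale $K$ along the leaf so that $\theta=0$. Then $\Gamma$ is constant and $K=K_0+X^T\Gamma$. By (2.1) and (2.2), the leaf is given by $\omega[X]=0$ for a constant symplectic form $\omega$. We parametrise the leaves by the skew matrices $\ell$, which are transversal to $\mathcal D$. This gives an analytic map $\omega(\ell)$. The forms $\partial_k\omega(0)[0]$ are independent because (2.2) is onto the skew matrices.

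*The 4-form.* Fix a leaf and a Darboux frame for its form $\omega$. The leaf now consists of symmetric matrices $S$, and on it $Q(\xi)\xi=0$. In particular, $L(S)$ is affine in every direction $\xi\xi^T$.

The polynomials with this property form a $GL(4)$-module. The highest weight vectors in the polynomials on symmetric matrices are the monomials in the leading principal minors [12, §5.7]. Such a monomial is affine in $S_{11}$ only if it has at most one factor. Applying this to the Taylor series, we get $L(S)=N_1[S]$ for some $N_1\in\Lambda^4$.

Now write $L-N_1=\omega[X]\wedge B(S)+O(\omega[X]^2)$, where $S$ is the symmetric part of $X$ and $B$ takes values in 2-forms. The equation $Q(\xi)\xi=0$ on the leaf becomes $DB(\xi\xi^T)\wedge\xi=0$. Thus the polarised term of degree $j$ of $B$, evaluated on $\xi_1\xi_1^T,\dots,\xi_j\xi_j^T$, is divisible by each $\xi_i$. There are three cases:

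- For $j\ge3$ it vanishes.
- For $j=2$ it is $\rho(\xi_1,\xi_2)\,\xi_1\wedge\xi_2$, with $\rho$ bilinear and skew.
- For $j=1$ it is $\xi_1\wedge w\xi_1$, with $w$ a matrix.

The last two are pull-backs of constant forms of types $yy$ and $xy$. So $B(S)=\beta[S]$ with $\beta\in\Lambda^2$, and $N=N_1+\omega\wedge\beta$ agrees with $L$ to first order along the leaf.

By the divisibility property of section 2, applied twice, this determines $N$ up to $\omega\wedge\omega$. The linear equations for $N$ thus have constant rank, and we can choose $N(\ell)$ analytic, also in $A$. Finally, differentiating $L(X)=N(\ell(X))[X]$ and using the first-order contact gives $\partial_kN[X]=0$ on the leaf. This is (3.1). ∎

### The secondary constraint

Let $v=K^{-1}dt$. Contraction of the Euler–Lagrange expression with $v$ gives the primary lagrangian constraint $\chi$. A function on velocity space descends to phase space iff it is constant along the kernel of the Legendre map; see [13, 14]. We apply this test to $\chi$.

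**Proposition 3.** *For every admissible lagrangian, $\chi$ is a function of the fields, the momenta and their spatial derivatives. It is a secondary hamiltonian constraint, whose linearisation at the vacuum is the Gauss law of Proca's theory.*

*Proof.* Let $D_\mu$ be the derivative in the direction $v\,(dx^\mu)^T$, with $\ell$ and $v$ fixed. Since $N$ is a null lagrangian and is stationary in $\ell$,
$$\chi=\partial_\mu\ell^k\,D_\mu\partial_kN+X_{b\mu}D_\mu\frac{\partial N}{\partial A_b}-v_b\frac{\partial N}{\partial A_b}.$$
The term with $\partial_0\ell^k$ vanishes, because $\partial_kN[X]=0$ along the leaf.

The fibres of the Legendre map are the lines $\dot A+sv$, where $s$ is any function of the spatial coordinates. Along them $\ell$ is constant, and so is $v$, by (2.2) and $v^T\Gamma v=0$. Moreover $D_0D_\mu$ annihilates null lagrangians. Hence the first term does not change. The other two change by opposite amounts, $\pm s\,v_bD_0\,\partial N/\partial A_b$. The linearisation follows from $W(0,0)=1$. ∎

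## 4 A family of lagrangians

### A contact manifold

Fix constants $\varepsilon,t$. For skew matrices $\lambda,\mu$ and a number $z$, consider the columns of covectors
$$\hat y=y+\lambda x,\qquad \hat x=x+\varepsilon\mu\hat y,$$
and the forms
$$\omega=\sum_a\hat x^a\hat y^a,\qquad N=\frac{e^{\varepsilon z}\langle\hat x\rangle-\langle x\rangle}{\varepsilon}+t\,e^{-\varepsilon z}\langle\hat y\rangle. \tag{4.1}$$
They are also analytic at $\varepsilon=0$. The space $\mathbf C^{13}$ of the triples $(\lambda,\mu,z)$ carries the contact form $\vartheta=dz+\operatorname{tr}(\mu\,d\lambda)$.

**Proposition 4.** *Modulo $\omega\wedge\Lambda^2$ one has*
$$dN\equiv P\,\vartheta,\qquad P=e^{\varepsilon z}\langle\hat x\rangle-\varepsilon t\,e^{-\varepsilon z}\langle\hat y\rangle. \tag{4.2}$$

*Proof.* We have
$$d\hat x=\varepsilon\mu\,d\lambda\,\hat x+\varepsilon(d\mu-\varepsilon\mu\,d\lambda\,\mu)\hat y,\qquad d\hat y=d\lambda\,\hat x-\varepsilon\,d\lambda\,\mu\,\hat y.$$
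The two off-diagonal blocks are skew, and a skew block changes $\langle\hat x\rangle$ or $\langle\hat y\rangle$ by a multiple of $\omega$. For instance,
$$\hat y^2\hat x^2\hat x^3\hat x^4-\hat x^1\hat y^1\hat x^3\hat x^4=-\omega\wedge\hat x^3\hat x^4 .$$
The diagonal blocks contribute their traces, $\pm\varepsilon\operatorname{tr}(\mu\,d\lambda)$. This proves (4.2) for $\varepsilon\neq0$, and the case $\varepsilon=0$ follows by continuity. ∎

For a skew matrix $F$, let $F_x=\sum_{a<b}F_{ab}x^ax^b$, define $F_y$ likewise, and let $*F$ be the Hodge dual. At the origin $\omega$ equals $\omega_0=\sum x^ay^a$. The same computation gives $\delta N=\omega_0\wedge\beta$ there, with
$$(\delta\omega,\beta)=\begin{cases}(2F_x,\ t(*F)_y)&\text{for }\delta\lambda=F,\\ -(2\varepsilon F_y,\ (*F)_x)&\text{for }\delta\mu=F.\end{cases} \tag{4.3}$$

### The lagrangians

By proposition 4, equation (3.1) holds on every Legendre submanifold $z=f(\lambda)$, $\operatorname{tr}(\mu\,d\lambda)=-df$. Let us write the envelope in a frame $(U,Y)$, and add a null lagrangian $N_0$. With $Z=Y+\lambda U$, we obtain
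$$\boxed{\,L=\frac{e^{\varepsilon f}\det(U+\varepsilon\mu Z)-\det U}{\varepsilon}+t\,e^{-\varepsilon f}\det Z+N_0[X]\,} \tag{4.4}$$
where $\lambda$ is determined by the condition that
$$(U+\varepsilon\mu Z)^TZ\quad\text{is symmetric}. \tag{4.5}$$
All the data may depend on $A$. For the real theories below, matrices are endomorphisms of Minkowski space, and transposition is the adjoint for its metric.

**Theorem 2.** *Let $U=a_1+a_2X$ and $Y=a_3+a_4X$, where $a_1,\dots,a_4$, as well as $\varepsilon$ and $t$, are real analytic functions of $A^2$. Let $f(A,\lambda)$ and the null lagrangian $N_0$ be real analytic and Lorentz invariant, with $f(0,\lambda)=-\frac\kappa2\operatorname{tr}\lambda^2+O(\lambda^3)$. Suppose that, at $A=0$,*
$$(a_1a_4-a_2a_3)(a_1^2-\varepsilon\kappa a_3^2)(ta_3^2-\kappa a_1^2)\ne0.$$
*Then (4.5) has a unique small solution $\lambda(A,X)$. After multiplication by a constant and addition of a mass term, (4.4) is admissible.*

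*Proof.* At $A=0$ we have $\mu=\kappa\lambda+O(\lambda^2)$. By (4.3), the variation $\delta\lambda=F$ gives
$$\delta\omega[0]=2(a_1^2-\varepsilon\kappa a_3^2)F_x,\qquad\beta[0]=(ta_3^2-\kappa a_1^2)(*F)_x .$$
So we have an enveloping family, and $\det Q=0$ by proposition 1. Uniqueness of $\lambda$ makes $L$ real and Lorentz invariant.

To first order, $\lambda$ is a nonzero multiple of $X-X^T$. Then (3.2) shows that $Q$ at the origin is a nonzero multiple of $Q_0$. This fixes the quadratic part of $L$ up to a total derivative and a multiple of $A^2$. ∎

## 5 Two examples

Let $e_n$ be the $n$th elementary symmetric function of the eigenvalues of a matrix, and let $S$ be the symmetric part of $X$. The coefficients $c_n,d_n,g_n$ below are functions of $A^2$.

### Generalised Proca

Up to functions of $F$, the couplings $\tilde F\tilde FS$ and $\tilde F\tilde FSS$ are nonzero multiples of $e_3(X)-e_3(S)$ and $e_4(X)-e_4(S)$. So the generalised Proca lagrangians [4, 5] can be written as
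$$G(A,F)+g_3\,e_3(S)+g_4\,e_4(S)+\sum_nd_n\,e_n(X). \tag{5.1}$$

Take $\varepsilon=0$, $U=1$ and $Y=c+X$, with $c$ a scalar. Condition (4.5) gives $\lambda=S-X$, and (4.4) becomes
$$f(A,S-X)+t\det(c+S)+N_0[X].$$
Now $e_1(S)=e_1(X)$, and $e_2(S)-e_2(X)$ depends only on $F$. Hence, if $g_4(0)\neq0$, we recover (5.1) with $t=g_4$, $c=g_3/g_4$ and suitable $f$, $N_0$.

### Extended Proca-Nuevo

After rescaling the field, these lagrangians [6, 7] read
$$\sum_{n=1}^3c_n\,e_n(\mathcal X)+\sum_nd_n\,e_n(X),\qquad \mathcal X=\sqrt{\Phi^T\Phi},\quad\Phi=1+X. \tag{5.2}$$
We have absorbed $e_0(\mathcal X)$ and $e_4(\mathcal X)=\det\Phi$ in the second sum.

Take $U=1+k\Phi$, $Y=1-k\Phi$ and $f=\varepsilon^{-1}\log\det(1+\lambda)$. Then $\varepsilon\mu=\lambda(1-\lambda^2)^{-1}$. In terms of the Lorentz matrix $O=(1-\lambda)(1+\lambda)^{-1}$,
$$Z=(1+\lambda)(1-kO\Phi),\qquad U+\varepsilon\mu Z=(1-\lambda)^{-1}(1+kO\Phi).$$
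Condition (4.5) says that $O\Phi$ is symmetric, so $O\Phi=\mathcal X$. Up to a null lagrangian, (4.4) becomes
$$\varepsilon^{-1}\det(1+k\mathcal X)+t\det(1-k\mathcal X).$$
If $c_1(0)c_3(0)\ne0$, this is (5.2) with
$$k^2=\frac{c_3}{c_1},\qquad \frac2\varepsilon=\frac{c_2}{k^2}+\frac{c_1}{k},\qquad 2t=\frac{c_2}{k^2}-\frac{c_1}{k}.$$
The sign of $k$ is chosen so that the middle expression is nonzero at $A=0$. When $c_1c_3<0$ the data are complex, although the lagrangian is real.

Both (5.1) and (5.2) are linear in their couplings, and so we have proved the following.

**Theorem 3.** *The family (4.4) contains every generalised Proca lagrangian with $g_4(0)\ne0$ and every extended Proca-Nuevo lagrangian with $c_1(0)c_3(0)\ne0$. All the remaining lagrangians of both classes are locally uniform limits of these.* ∎

The family is larger than the union of the two classes. For a fixed frame and $\varepsilon\ne0$, the map $(\lambda,\mu)\mapsto\mathbf C\omega$ is a local embedding, by (4.3). So the leaves of $L$ determine $df$. For $\varepsilon\kappa\ne0$ we thus obtain an infinite-dimensional set of functions $L(0,X)$ whose leaves differ from those of (5.1). On the other hand, (5.2) at $A=0$ depends on finitely many constants.

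## 6 The generic theory

### The couplings

Let $L$ be admissible, and fix a small $A$ along the fourth basis vector. By Lorentz invariance and complexification this covers both timelike and spacelike fields. Then $L(A,\cdot)$ is invariant under the group $O(3)$ acting on the first three indices. Consider the family of theorem 1, parametrised by the skew matrices.

The line spanned by $\omega(0)$ is invariant. Hence $\omega(0)$ is a combination of $\sum_{i\le3}x^iy^i$ and $x^4y^4$, and after rescaling $\omega$ and $y^4$ it equals $\omega_0$. By averaging, we choose $N(0)$ so that $R\in O(3)$ multiplies it by $\det R$.

Let $\omega_{ab},\beta_{ab}$ be the primitive parts of $\partial\omega/\partial\ell_{ab}$ and of the corresponding form in (3.1), at $\ell=0$. They do not depend on the remaining choices. The first are equivariant, and the second are equivariant up to the factor $\det R$. Put $e^a_1=x^a$, $e^a_2=y^a$. For $(ijk)$ a cyclic permutation of $(123)$, it follows that
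$$\begin{aligned}\omega_{ij}&=q^{\alpha\beta}e^i_\alpha e^j_\beta,&\beta_{ij}&=s^{\alpha\beta}e^k_\alpha e^4_\beta,\\ \omega_{k4}&=r^{\alpha\beta}e^k_\alpha e^4_\beta,&\beta_{k4}&=b^{\alpha\beta}e^i_\alpha e^j_\beta,\end{aligned}$$
where $q,r,s,b$ are $2\times2$ matrices, and $q,b$ are symmetric.

We say that $L$ is *generic at $A$* if the binary quadratic forms $q$ and $b$ have no common zero, and
$$(\det q,\det s)\ne(0,0),\qquad(\det r,\det b)\ne(0,0).$$
These matrices depend analytically on $A$ along the axis. So a theory that is generic at one point of the axis is generic at all its sufficiently small nonzero points.

At $A=0$ the full Lorentz symmetry gives $r=q$ and $s=b$, and these matrices have a simple meaning. Put $q(\sigma,\tau)=q^{11}+q^{12}(\sigma+\tau)+q^{22}\sigma\tau$, and define $b(\sigma,\tau)$ likewise. For $S=\operatorname{diag}(\sigma_1,\dots,\sigma_4)$, equation (3.2) shows that the part of $L-N(0)$ quadratic in $F$ is proportional to
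$$\sum_{a<b}F_{ab}^2\,\frac{b(\sigma_c,\sigma_d)}{q(\sigma_a,\sigma_b)},$$
where $c,d$ are the two remaining indices. Thus genericity at $A=0$ is a condition on the cubic and quartic vertices. By (4.3), the theories of theorem 2 satisfy it iff $\kappa\ne0$ and $t\ne\varepsilon\kappa^2$.

**Proposition 5.** *If $L$ is generic at $A$, there are a Darboux frame for $\omega_0$ and a linear rescaling of $\ell$ in which the variation $\delta\ell=F$ gives*
$$\omega_F=q_+F_x+q_-F_y,\qquad\beta_F=b_+(*F)_x+b_-(*F)_y, \tag{6.1}$$
*with $q_+b_+\ne0$ and $\Delta:=q_+b_--q_-b_+\ne0$.*

*Proof.* Differentiating (3.1) gives $\omega_{12}\wedge\beta_{14}\equiv\omega_{14}\wedge\beta_{12}$ modulo $\omega_0$. Since $\omega_0\wedge e^1_\alpha e^3_\beta=e^1_\alpha e^3_\beta(x^2y^2+x^4y^4)$, this means that
$$qJb=rJs^T,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
We may act with one element of $SL(2)$ on the pairs $(x^i,y^i)$, and with another on $(x^4,y^4)$. As $q,b$ have no common zero, we can make $q=\operatorname{diag}(q_+,q_-)$ and $b=\operatorname{diag}(b_+,b_-)$, with $\Delta\neq0$. Using the exchange $(x,y)\mapsto(y,-x)$ if necessary, we have $q_+b_-\ne0$.

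The rows of $r$ and $s$ then satisfy $\det(r_1,s_1)=\det(r_2,s_2)=0$ and $\det(r_1,s_2)\neq0$. So the second $SL(2)$ makes $r$ and $s$ diagonal, with
$$r_+s_-=q_+b_-,\qquad r_-s_+=q_-b_+ .$$
By genericity, $(q_-,s_+)$ and $(r_-,b_+)$ are nonzero. Hence $(r_\pm,b_\mp)=\rho_\pm(q_\pm,s_\mp)$ with $\rho_\pm\ne0$.

Rescaling $x^4$ and $y^4$ by inverse factors makes $\rho_+=\rho_-$. Rescaling the $\ell_{k4}$ then makes $r=q$ and $s=b$, which is (6.1). Finally, if $b_+=0$ then $q_-b_-\ne0$, and we exchange $x$ and $y$ once more. ∎

### A rigidity property

With the constants of (6.1), let $\mathcal H\subset\Lambda_0^2\oplus\Lambda_0^2$ be the 12-dimensional space spanned by the pairs
$$(q_+F_x,\ b_-(*F)_y),\qquad(q_-F_y,\ b_+(*F)_x).$$
It contains all the pairs $(\omega_F,\beta_F)$.

**Proposition 6.** *Let $\nu(\ell)\in\Lambda^4$ be a homogeneous polynomial of degree $k\ge3$, and let $u(\ell),\gamma(\ell)\in\Lambda^2_0$ be homogeneous of degree $k-1$. Suppose that, for every skew matrix $F$,*
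$$\partial_F\nu\equiv u\wedge\beta_F-\gamma\wedge\omega_F \tag{6.2}$$
*modulo $\omega_0\wedge\Lambda^2$, $\langle x\rangle$ and $\langle y\rangle$. Then $(u,\gamma)$ takes values in $\mathcal H$.*

*Proof.* Write
$$u=G_x+H_y+\mathsf u_{ab}x^ay^b,\qquad\gamma=G'_x+H'_y+\mathsf g_{ab}x^ay^b,$$
with $\mathsf u,\mathsf g$ traceless. We must prove that $\mathsf u=\mathsf g=0$, and that the skew matrices
$$p=b_-G-q_+{*H'},\qquad p'=b_+{*H}-q_-G'$$
vanish. We split (6.2) according to the degree in $y$. Superscripts $\pm$ denote self-dual and anti-self-dual parts.

*Degree two.* A simple bivector $w$ in the $x$-space and the bivector $*w$ in the $y$-space span a lagrangian plane. Evaluating $\nu$ on their product gives a function $\nu(\ell,w)$, quadratic in $w$, and (6.2) becomes
$$\partial_F\nu(\ell,w)=(F^+\!\cdot w^+)\,(p+p')\cdot w+(F^-\!\cdot w^-)\,(p-p')\cdot w. \tag{6.3}$$
Therefore, where $w^+\ne0\ne w^-$,
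$$\nu(\ell,w)=\sum_jc_j(w)\,(\ell^+\!\cdot w^+)^j(\ell^-\!\cdot w^-)^{k-j},$$
with $c_j$ holomorphic and homogeneous of degree $2-k<0$.

Restrict $c_j$ to a two-dimensional space of bivectors $w_1\wedge(\alpha w_2+\beta w_3)$, with $w_1$ non-null. Every nonzero element of this space has $w^\pm\ne0$. A holomorphic function on $\mathbf C^2\setminus\{0\}$ that is homogeneous of negative degree vanishes. So $\nu(\ell,w)=0$, and (6.3) gives $p=p'=0$.

*Degrees one and three.* Evaluate these parts of $\nu$ on the lagrangian planes $y=Sx$ and $x=Sy$, respectively. Write the results as $\operatorname{tr}(R_1S)$ and $-\operatorname{tr}(R_3S)$, with $R_1,R_3$ symmetric. We use the identity
$$(\mathsf u_{ab}x^ay^b\wedge F_x)[S]=-\operatorname{tr}\big((*F)\,\mathsf uS\big)$$
and its mirror image, in which $\mathsf u$ is replaced by $-\mathsf u^T$. With subscripts $s,a$ for symmetric and skew parts, and braces for anticommutators, we get
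$$\begin{aligned}2\partial_FR_1&=q_+[*F,\mathsf g_s]-b_+[F,\mathsf u_s]+q_+\{*F,\mathsf g_a\}-b_+\{F,\mathsf u_a\},\\ 2\partial_FR_3&=q_-[*F,\mathsf g_s]-b_-[F,\mathsf u_s]-q_-\{*F,\mathsf g_a\}+b_-\{F,\mathsf u_a\}.\end{aligned} \tag{6.4}$$
Let $T$ be $q_-R_1+q_+R_3$ or $b_-R_1+b_+R_3$, and let $\alpha$ be $\mathsf u_a$ or $\mathsf g_a$, respectively. For $F=F^\pm$ we have
$$\partial_FT=\kappa_\pm\{F,\alpha\}+[F,h_\pm], \tag{6.5}$$
where the $h_\pm$ are symmetric. The constants $\kappa_\pm$ equal $\Delta/2$ up to sign, so they are nonzero.

Take quaternionic bases $I_j$ and $I'_j$ of the self-dual and anti-self-dual matrices; the two sets commute. Write
$$\ell=\ell_jI_j+\ell'_jI'_j,\qquad \alpha=\alpha_jI_j+\alpha'_jI'_j,\qquad T=\tau+\tau_{mn}I_mI'_n.$$
The commutator $[I_j,h_+]$ contributes to $\partial_j\tau_{mn}$ a term skew in $j,m$, and similarly for $I'_j$. So (6.5) yields
$$\begin{aligned}\partial_j\tau&=-2\kappa_+\alpha_j,&\quad\partial_j\tau_{mn}+\partial_m\tau_{jn}&=4\kappa_+\delta_{jm}\alpha'_n,\\ \partial'_j\tau&=-2\kappa_-\alpha'_j,&\partial'_j\tau_{mn}+\partial'_n\tau_{mj}&=4\kappa_-\delta_{jn}\alpha_m.\end{aligned} \tag{6.6}$$

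For each $n$, the field $(\tau_{mn})_m$ is a conformal Killing field in the three variables $\ell_j$, with conformal factor proportional to $\partial'_n\tau$. In three dimensions such a factor is affine, so $\partial_i\partial_j\partial'_n\tau=0$.

Next, $\partial_m\tau$ is a constant multiple of $\sum_n\partial'_n\tau_{mn}$. It is therefore a conformal Killing field in the $\ell_j$, as well as a gradient. Hence $\partial_j\partial_m\tau$ is a scalar matrix, and this forces $\partial_i\partial_j\partial_m\tau=0$.

The same arguments apply with the primes exchanged, so all third derivatives of $\tau$ vanish. Since $k\ge3$, we have $\tau=0$ and then $\alpha=0$. Thus $\mathsf u_a=\mathsf g_a=0$.

Now $R_1$ satisfies (6.5) with $\alpha=0$ and $2h_\pm=\pm q_+\mathsf g_s-b_+\mathsf u_s$. By (6.6) its trace is constant, and its other components are Killing fields in each triple of variables. They are affine in each triple, so $R_1$ has degree at most 2, and hence $R_1=0$. The traceless symmetric matrices $h_+$ and $h_-$ then commute with the $I_j$ and the $I'_j$ respectively, so they vanish. As $q_+b_+\ne0$, we conclude that $\mathsf u_s=\mathsf g_s=0$. ∎

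### The classification

**Theorem 4.** *Let $L$ be admissible and generic at $A$. Then $L(A,\cdot)$ is given by (4.4) and (4.5), for some complex constants $\varepsilon,t$, a null lagrangian $N_0$, a frame $(U,Y)$ and an analytic function $f(\lambda)$ vanishing to second order at $0$. All these data are invariant under the subgroup $O(3)$ fixing $A$.*

*Proof.* Use the frame of proposition 5, and put
$$t=2b_-/q_+,\qquad\varepsilon=q_-/(2b_+).$$
Then the pairs (4.3) span $\mathcal H$. We shall compare the family of $L$ with the model (4.1).

Rescale $\omega$ and, modulo $\omega\wedge\omega$, write
$$\omega=\omega_0+u,\qquad N-N(0)=n+\omega\wedge\gamma,$$
with $u,\gamma,n$ primitive with respect to $\omega_0$. Let $\pi_u$ be the projection onto $\Lambda^4_0$ along $\omega\wedge\Lambda^2$. Equation (3.1) reads
$$dn+\pi_u(du\wedge\gamma)=0. \tag{6.7}$$
The linear terms of $u$ and $\gamma$ are $u_1=\omega_\ell$ and $\gamma_1=\beta_\ell$.

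Decompose the model in the same way, subtracting its value $t\langle y\rangle$ at the origin. This gives functions $u',\gamma',n'$ on $\mathbf C^{13}$, and (4.2) reads
$$dn'+\pi_{u'}(du'\wedge\gamma')=\pi_{u'}(P)\,\vartheta. \tag{6.8}$$

Choose a complement of $\mathcal H$ in $\Lambda_0^2\oplus\Lambda_0^2$. By (4.2) and (4.3), the $\mathcal H$-component of $(u',\gamma')$ and the $\langle x\rangle$-coefficient of $n'$ are local coordinates on $\mathbf C^{13}$. So there is a unique analytic map $\psi$ from the $\ell$-space to $\mathbf C^{13}$ along which these coordinates take the same values as for $(u,\gamma,n)$. Pull back the primed functions by $\psi$, and let $\delta u=u-u'$, and similarly $\delta\gamma$, $\delta n$.

The pair $(\delta u,\delta\gamma)$ takes values in the complement of $\mathcal H$. It has no linear term, because the linear terms of both pairs lie in $\mathcal H$. Suppose that it is not zero, and let $k-1\ge2$ be its lowest degree. Subtracting (6.8) from (6.7) gives
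$$d\,\delta n+\pi_0(d\,\delta u\wedge\gamma_1+du_1\wedge\delta\gamma)=-\pi_{u'}(P)\,\psi^*\vartheta+O(\ell^k).$$
The $\langle x\rangle$-coefficient of $\delta n$ is zero, while that of $P$ is 1 at the origin. It follows that $\psi^*\vartheta=O(\ell^{k-1})$, and then that $\delta n=O(\ell^k)$.

Let $\nu$ be the term of degree $k$ of $\delta n+\pi_0(\delta u\wedge\gamma_1)$. Together with the lowest terms of $\delta u$ and $\delta\gamma$, it satisfies (6.2). By proposition 6 those lowest terms lie in $\mathcal H$, which is a contradiction.

Therefore $\delta u=\delta\gamma=0$. The difference of (6.7) and (6.8) now gives $\psi^*\vartheta=0$, and then $\delta n=0$. So the family of $L$ is the restriction of the model to a Legendre submanifold, up to the constant form $N_0=N(0)-t\langle y\rangle$.

Comparing (4.3) with (6.1), we see that $\lambda=q_+\ell/2+O(\ell^2)$. Thus this submanifold is a graph $z=f(\lambda)$, $\operatorname{tr}(\mu\,d\lambda)=-df$, passing through the origin. Its envelope gives (4.4).

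The frame commutes with $O(3)$, and $N_0[X]$ is invariant by construction. The model is equivariant and is embedded in the space of the triples $(u,\gamma,n)$, so $f$ is invariant too. ∎

## 7 Conclusions

We have shown that a singular hessian forces an admissible lagrangian to be an envelope of null lagrangians, and that a secondary constraint always follows. Formula (4.4) provides the common generalisation asked for in [7]. The generalised Proca theories correspond to $\varepsilon=0$, and Proca-Nuevo to one particular choice of the function $f$. The arbitrary function of the field strength thus survives when the null vector depends on the field. For generic couplings, (4.4) is the general solution of the degeneracy condition.

Theorem 4 says nothing about the non-generic couplings, for which other solutions may exist, nor about theories that break parity. We have not studied equivalence under field redefinitions involving derivatives, the hyperbolicity of the field equations, or the coupling to dynamical gravity.
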